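\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}^1}

\begin{document}
\title[A Short Proof of Lusin Approximation]{A Short Proof of the $C^m$ Lusin
Approximation Theorem for Horizontal Curves in the Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Capolli, Pinamonti and Speight proved that a horizontal curve in the Heisenberg
group whose horizontal velocity has $m-1$ derivatives in the $L^1$ sense almost
everywhere agrees, off a set of small measure, with a $C^m$ horizontal curve.
We give a short, self-contained proof which uses no Whitney extension theorem.
It rests on the observation that an interpolating polynomial with the correct
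moments encloses the correct area up to a quadratic error. The proof applies in
every Carnot group of step two. We also shorten the example which shows that
approximate differentiability is not enough.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Lusin type says that a map becomes regular once it is redefined on
a set of small measure. In Euclidean space, a measurable function with $m$
approximate derivatives almost everywhere can be made $C^m$ in this way
\cite{LT94}. The usual argument finds a large closed set on which Whitney's
extension theorem \cite{Whi34} applies. For horizontal curves in the Heisenberg
group $\bbH$ there is an additional constraint. The height of such a curve is
determined by the area swept out by its planar projection, so the projection
must be redefined without changing that area.

For $m=1$ the problem was solved by Speight \cite{S16}, and a corresponding
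extension theorem was found by Zimmerman \cite{Zim18}. The approximation persists
in Carnot groups of step two \cite{LS16} and in pliable groups \cite{JS17}, but
can fail in step three \cite{S16,SZ26}. For general $m$, Pinamonti, Speight and
Zimmerman \cite{PSZ19} characterized the jets which extend to $C^m$ horizontal
curves in $\bbH$. From this Capolli, Pinamonti and Speight
\cite[Theorem 4.1]{CPS21} deduced the $C^m$ Lusin theorem for curves with $L^1$
differentiable velocity. Versions for $C^{m,\omega}$ and $C^\infty$ curves appear
in \cite{PSZ23}, and Shibahara \cite{Shi23} proved a $C^m$ extension theorem in
free groups of step two.

Our main purpose is to give a direct proof of the theorem of \cite{CPS21}, stated
below as Theorem \ref{main}. The only earlier proof we know has two parts. In
\cite{CPS21}, jets are built for all three coordinates, shown to be Whitney fields
by means of De Giorgi's lemma, and shown to satisfy a horizontality relation and
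a bound on an area discrepancy in terms of a velocity. In \cite{PSZ19}, the planar
jets are extended by Whitney's theorem and the extension is perturbed to absorb
the discrepancy, with Markov's inequality used to relate the perturbation to the
velocity. Both parts are replaced here by the following argument.

Suppose a planar arc on $[0,1]$ is replaced by another at distance about $E$. The
area changes by a term of order $E$, which involves the velocity, and a term of
order $E^2$. We use the polynomial arc which has the required derivatives at the
endpoints \emph{and the same first $m$ moments as the original arc}. The first
term then vanishes, and the second is removed by adding an explicit loop of size
$O(E)$ (Lemma \ref{interp}). Interpolating in this way between more and more
points gives a Cauchy sequence in $C^m$, whose limit lifts to the required curve.
No jet is needed for the height, and no distinction is made between large and
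small velocity. Beyond calculus and linear algebra, we use only basic measure
theory, chiefly Egorov's theorem. Changing the loop gives the same result in all
Carnot groups of step two (Theorem \ref{steptwo}).

Some ingredients are borrowed. The choice of a large set on which the $L^1$
estimates are uniform is as in \cite{CPS21}. Filling its gaps with planar arcs of
prescribed area is the strategy of \cite{S16,Zim18,LS16,PSZ19}, and Hermite
interpolation with moment conditions is a standard tool in numerical analysis.
What we add is the use of the moments to cancel the linear part of the area. We
interpolate along a given curve, so we do not reprove the extension theorems of
\cite{PSZ19,Shi23}, which concern arbitrary jets.

The second result of \cite{CPS21} is an example, for $m=2$, showing that the
hypothesis cannot be weakened to approximate differentiability. Theorem
\ref{example} gives such an example for each $m\geq2$. We keep the idea of
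\cite{CPS21}, which is to run small loops on very short intervals, and shorten
the verification by using the gaps of a Cantor set.

Section \ref{prelim} fixes notation and Section \ref{facts} contains two lemmas.
The approximation theorem is proved in Section \ref{approx}, and the example is
given in Section \ref{noapprox}.

\section{Preliminaries}\label{prelim}

Throughout, $m\geq1$ is an integer, $\cL$ is Lebesgue measure and
$B(x,\rho)=(x-\rho,x+\rho)$. Polynomials may be vector valued. Two maps
\emph{agree to order $m$} at a point if their derivatives of orders
$0,\dots,m$ coincide there.

\subsection{Horizontal Curves and Signed Area}

We identify $\bbH$ with $\bbR^2\times\bbR$, with product
\[
(u,s)(v,t)=(u+v,\,s+t+\omega(u,v)),\qquad \omega(u,v)=2(u_2v_1-u_1v_2).
\]
For an absolutely continuous planar curve $\gamma$, put
\[
A_a^b(\gamma)=\int_a^b\omega(\gamma,\gamma').
\]

\begin{definition}
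An absolutely continuous curve $\Gamma=(\gamma,h)=(f,g,h)$ in $\bbH$ is
\emph{horizontal} if $h'=\omega(\gamma,\gamma')=2(f'g-g'f)$ almost everywhere.
Equivalently, $h(b)-h(a)=A_a^b(\gamma)$ for all $a,b$ in its domain.
\end{definition}

For absolutely continuous planar curves $u,v$ we have
\begin{equation}\label{split}
\omega(u,u')-\omega(v,v')=\omega(u-v,u')+\omega(v,u'-v').
\end{equation}
If $u=v$ at $a$ and at $b$, integrating the last term by parts and using the
skew symmetry of $\omega$ gives
\begin{equation}\label{area}
A_a^b(u)-A_a^b(v)=\int_a^b\omega(u-v,\,u'+v').
\end{equation}

\subsection{Generalized Derivatives and the Lusin Property}

\begin{definition}
Let $k\geq0$ and $1\leq p<\infty$. A function $u$ is \emph{$k$ times $L^p$
differentiable} at $x$ if some polynomial $P$ of degree at most $k$ satisfies
\[
\int_{B(x,\rho)}|u-P|^p=o(\rho^{kp+1})\qquad\text{as }\rho\to0.
\]
This polynomial is unique, and we write $u_j(x)=P^{(j)}(x)$ for $0\leq j\leq k$.
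If instead $|u(y)-P(y)|/|y-x|^k$ has approximate limit $0$ at $x$, then $u$ is
\emph{$k$ times approximately differentiable} at $x$.
\end{definition}

We will use the elementary fact that a polynomial of degree at most $m$ is zero
if it is $o(|y-x|^m)$ along some sequence of points $y\to x$ with $y\neq x$.

\begin{definition}
A horizontal curve $\Gamma$ has the \emph{$m$-Lusin property} if, for each
$\eta>0$, some $C^m$ horizontal curve agrees with $\Gamma$ outside a set of
measure less than $\eta$.
\end{definition}

\section{Facts about $L^1$ Derivatives and Interpolation}\label{facts}

Let $I$ be an interval and let $\gamma\colon I\to\bbR^2$ be absolutely
continuous. Call an interior point $x$ of $I$ \emph{good} if $\gamma'$ is $m-1$
times $L^1$ differentiable at $x$. Integrating the polynomial in that definition,
we obtain a polynomial $P_x$ of degree at most $m$ with $P_x(x)=\gamma(x)$ and
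\begin{equation}\label{error}
e(x,\rho):=\rho^{-m}\int_{I\cap B(x,\rho)}|\gamma'-P_x'|\longrightarrow0
\qquad\text{as }\rho\to0.
\end{equation}
By the fundamental theorem of calculus,
\begin{equation}\label{peano}
\gamma(y)-P_x(y)=o(|y-x|^m)\qquad\text{as }y\to x.
\end{equation}

\begin{lemma}\label{egorov}
Suppose almost every point of $I$ is good, and let $\eta>0$. Then there is a
closed set $K\subset\bbR$ of good points such that $\cL(I\setminus K)<\eta$ and
the convergence in \eqref{error} is uniform on bounded subsets of $K$.
\end{lemma}

\begin{proof}
By \eqref{peano}, for $0\leq k\leq m$ we have
\[
P_x^{(k)}(x)=\lim_{j\to\infty}j^k\sum_{i=0}^k(-1)^{k-i}\binom ki\gamma(x+i/j).
\]
So $P_x$, and hence $e(x,\rho)$, depends measurably on $x$. For each
$i\in\mathbb{Z}$, Egorov's theorem gives a compact set $K_i$ of good points in
$I\cap[i,i+1]$, omitting measure less than $2^{-|i|-2}\eta$, on which
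$e(\cdot,1/j)\to0$ uniformly as $j\to\infty$. Since $e(x,\rho)\leq2^me(x,1/j)$
when $1/(j+1)<\rho\leq1/j$, we may take $K=\bigcup_iK_i$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{interp}
Let $\gamma\colon[a,b]\to\bbR^2$ be absolutely continuous. Let $P,Q$ be
polynomials of degree at most $m$ with $P(a)=\gamma(a)$ and $Q(b)=\gamma(b)$,
and put
\[
E=\int_a^b\bigl(|\gamma'-P'|+|\gamma'-Q'|\bigr).
\]
Then there is a smooth curve $\sigma\colon[a,b]\to\bbR^2$ such that
\begin{enumerate}
\item $\sigma$ agrees to order $m$ with $P$ at $a$ and with $Q$ at $b$,
\item $A_a^b(\sigma)=A_a^b(\gamma)$,
\item $|\sigma^{(m)}-P^{(m)}|\leq CE/(b-a)^m$ on $[a,b]$, where $C$ depends
only on $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
An increasing affine change of parameter preserves $E$ and the areas, so we may
assume $[a,b]=[0,1]$. Write $A=A_0^1$, and let $C$ denote constants depending
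only on $m$. Note that $|\gamma-P|+|\gamma-Q|\leq E$ on $[0,1]$.

\smallskip
\emph{Matching the moments.} A real polynomial $p$ of degree at most $3m+1$ is
determined by the $3m+2$ numbers
\begin{equation}\label{data}
p^{(k)}(0),\quad p^{(k)}(1)\quad(0\leq k\leq m),\qquad
\int_0^1t^kp(t)\,dt\quad(0\leq k<m).
\end{equation}
Indeed, if they all vanish, then $p=t^{m+1}(1-t)^{m+1}q$ with $\deg q<m$ and
$\int_0^1pq=0$, which forces $q=0$. By counting dimensions, the numbers
\eqref{data} can be prescribed freely. Hence there is an $\bbR^2$-valued
polynomial $p$ of degree at most $3m+1$ which satisfies (1) and
\begin{equation}\label{moments}
\int_0^1t^k(\gamma-p)\,dt=0\qquad(0\leq k<m).
\end{equation}
For $p-P$, the data \eqref{data} are zeros at $0$, the derivatives of $Q-P$ at
$1$, and the moments of $\gamma-P$. We have $|Q-P|\leq E$ and $|\gamma-P|\leq E$,
and all norms on a finite dimensional space are equivalent. Therefore these data
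are bounded by $CE$, and
\begin{equation}\label{close}
\|p-P\|_{C^m[0,1]}\leq CE.
\end{equation}

\emph{The area error is quadratic.} Since $\deg P'<m$, \eqref{moments} gives
$\int_0^1\omega(\gamma-p,P')=0$. Subtracting twice this from \eqref{area}, we get
\[
D:=A(\gamma)-A(p)=\int_0^1\omega\bigl(\gamma-p,\,(\gamma-P)'+(p-P)'\bigr).
\]
By \eqref{close}, the first argument of $\omega$ is bounded by $CE$ and the
second has $L^1$ norm at most $CE$. Thus $|D|\leq CE^2$.

\smallskip
\emph{Adding a loop.} Let $\phi$ be the derivative of order $3m+1$ of a fixed
nonzero function in $C_c^\infty(0,1)$, normalized so that
$4\int_0^1(\phi')^2=1$. Integration by parts shows that $\phi$ and $\phi'$ are
orthogonal to all polynomials of degree at most $3m$, and so to the components
of $p'$. Choose $\lambda,\mu\in\bbR$ with $\lambda\mu=D$ and
$|\lambda|=|\mu|\leq CE$, and set
\[
\psi=(\lambda\phi,\mu\phi'),\qquad\sigma=p+\psi.
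\]
Then (1) is clear and (3) follows from \eqref{close}. Finally, by \eqref{area},
\[
A(\sigma)-A(p)=\int_0^1\omega(\psi,2p'+\psi')=A(\psi)
=2\lambda\mu\int_0^1\bigl((\phi')^2-\phi\phi''\bigr)=D,
\]
which is (2).
\end{proof}

\section{$C^m$ Lusin Approximation for Curves with $L^1$ Differentiable
Velocity}\label{approx}

We can now prove the theorem of Capolli, Pinamonti and Speight, including its
assertion about derivatives. The interval need not be closed or bounded.

\begin{theorem}\label{main}
Let $\Gamma=(f,g,h)\colon I\to\bbH$ be an absolutely continuous horizontal curve
on an interval $I$. Suppose $f'$ and $g'$ are $m-1$ times $L^1$ differentiable
almost everywhere. Then $f,g,h$ are $m$ times $L^1$ differentiable almost
everywhere, and for each $\eta>0$ there is a $C^m$ horizontal curve
$\widetilde\Gamma=(\tilde f,\tilde g,\tilde h)\colon I\to\bbH$ such that
\[
\tilde f^{(k)}=f_k,\qquad\tilde g^{(k)}=g_k,\qquad\tilde h^{(k)}=h_k
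\qquad(0\leq k\leq m)
\]
outside a set of measure less than $\eta$. In particular, $\Gamma$ has the
$m$-Lusin property.
\end{theorem}

\begin{proof}
Let $\gamma=(f,g)$ and take $K$ from Lemma \ref{egorov}. We may assume
$\eta<\cL(I)$, so that $K\neq\varnothing$. For each pair $a<b$ in $K$, fix a
curve $\sigma_{a,b}$ given by Lemma \ref{interp} with $P=P_a$ and $Q=P_b$. Then
\begin{equation}\label{pair}
|\sigma_{a,b}^{(m)}-P_a^{(m)}|\leq C\bigl(e(a,b-a)+e(b,b-a)\bigr)
\qquad\text{on }[a,b].
\end{equation}
Evaluating at $b$ gives the same bound for the constant $|P_b^{(m)}-P_a^{(m)}|$.

\smallskip
\emph{Interpolation.} For $n\geq0$, let $F_n$ consist of the first and last
points of $K$ in each dyadic interval $[i2^{-n},(i+1)2^{-n}]$ which meets $K$.
These sets are locally finite, they increase with $n$, and their union is dense
in $K$. If $a<b$ are consecutive points of $F_n$ and $(a,b)$ meets $K$, then
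$[a,b]$ lies in one of these dyadic intervals, so $b-a\leq2^{-n}$.

Define $\sigma_n\colon\bbR\to\bbR^2$ to be $\sigma_{a,b}$ between consecutive
points $a<b$ of $F_n$. If $K$ has a least or greatest point $x$, let
$\sigma_n=P_x$ on the half-line beyond $x$. By Lemma \ref{interp}(1), $\sigma_n$
is $C^m$ and agrees to order $m$ with $P_x$ at each $x\in F_n$. Fix $x_0\in F_0$.
By Lemma \ref{interp}(2) and the horizontality of $\Gamma$,
\begin{equation}\label{nodes}
\bigl(\sigma_n(x),\,h(x_0)+A_{x_0}^x(\sigma_n)\bigr)=\Gamma(x)
\qquad\text{for }x\in F_n.
\end{equation}

\emph{Convergence.} Fix $R>0$. By the choice of $K$,
\[
\varepsilon_n:=\sup\{e(x,\rho):x\in K,\ |x|\leq R+1,\ 0<\rho\leq2^{-n}\}
\longrightarrow0.
\]
Let $N\geq n$ and $|t|\leq R$, and suppose
$\sigma_N^{(m)}(t)\neq\sigma_n^{(m)}(t)$. Then $t\in[c,d]\subset[a,b]$, where
$a,b$ are consecutive in $F_n$, $c,d$ are consecutive in $F_N$, and
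$[c,d]\neq[a,b]$. So $(a,b)$ meets $K$, and $b-a\leq2^{-n}$. By \eqref{pair} and
the sentence following it,
\[
|\sigma_N^{(m)}(t)-\sigma_n^{(m)}(t)|
\leq|\sigma_{c,d}^{(m)}(t)-P_c^{(m)}|+|P_c^{(m)}-P_a^{(m)}|
+|P_a^{(m)}-\sigma_{a,b}^{(m)}(t)|\leq6C\varepsilon_n.
\]
Thus $\sigma_n^{(m)}$ converges locally uniformly. All the $\sigma_n$ agree to
order $m$ at $x_0$, so they converge in $C^m$ on compact sets to a curve
$\sigma$. Put
\[
\tilde h(t)=h(x_0)+A_{x_0}^t(\sigma),\qquad\widetilde\Gamma=(\sigma,\tilde h).
\]
This curve is horizontal, and it is $C^m$ because
$\tilde h'=\omega(\sigma,\sigma')$ is $C^{m-1}$. Passing to the limit in
\eqref{nodes} gives $\widetilde\Gamma=\Gamma$ on $\bigcup_nF_n$, and hence on $K$
by continuity. This proves the $m$-Lusin property.

\smallskip
\emph{Agreement of derivatives.} Let $x\in K$ be a limit point of $K$; this
excludes only countably many points. Since $\sigma=\gamma$ on $K$, \eqref{peano}
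shows that $P_x$ is the Taylor polynomial of order $m$ of $\sigma$ at $x$. Hence,
by \eqref{error} and \eqref{peano},
\[
\int_{B(x,\rho)}|\gamma'-\sigma'|=o(\rho^m),\qquad
\sup_{B(x,\rho)}|\gamma-\sigma|=o(\rho^m).
\]
By \eqref{split},
$h'-\tilde h'=\omega(\sigma,\gamma'-\sigma')+\omega(\gamma-\sigma,\gamma')$
almost everywhere. Here $\sigma$ is bounded and $\gamma'$ is integrable near $x$,
so integrating from $x$ gives $\sup_{B(x,\rho)}|h-\tilde h|=o(\rho^m)$.
Therefore $\Gamma(y)$ differs by $o(|y-x|^m)$ from the Taylor polynomial of order
$m$ of $\widetilde\Gamma$ at $x$. It follows that $f,g,h$ are $m$ times $L^1$
differentiable at $x$, with the same derivatives as
$\tilde f,\tilde g,\tilde h$. As $\eta$ is arbitrary, these derivatives exist
almost everywhere in $I$.
\end{proof}

In exponential coordinates, a Carnot group of step two is a product
$V_1\times V_2$, and a curve $(\gamma,h)$ is horizontal when
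$h'=\omega(\gamma,\gamma')$ almost everywhere. Here
$\omega=\frac12[\cdot,\cdot]\colon V_1\times V_1\to V_2$ is bilinear and skew,
and its values span $V_2$. The groups $\bbH^n$ are examples.

\begin{theorem}\label{steptwo}
Theorem \ref{main} holds for absolutely continuous horizontal curves $(\gamma,h)$
in any Carnot group of step two, provided $\gamma'$ is $m-1$ times $L^1$
differentiable almost everywhere.
\end{theorem}

\begin{proof}
Allow the constants to depend on the group. The formula for $\omega$ was used
only to construct the loop $\psi$ in Lemma \ref{interp}. Fix $u_i,v_i\in V_1$
such that the vectors $\omega(u_i,v_i)$ form a basis of $V_2$, and fix functions
$\phi_i$ of the same kind as $\phi$ with pairwise disjoint supports. Write
$D=\sum_iD_i\,\omega(u_i,v_i)$. Choose $\lambda_i,\mu_i$ with
$\lambda_i\mu_i=-2D_i$ and $|\lambda_i|=|\mu_i|\leq CE$, and set
$\psi=\sum_i(\lambda_i\phi_iu_i+\mu_i\phi_i'v_i)$. As before
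$\int_0^1\omega(\psi,p')=0$, and
\[
A(\psi)=\sum_i\lambda_i\mu_i\,\omega(u_i,v_i)
\int_0^1\bigl(\phi_i\phi_i''-(\phi_i')^2\bigr)=D.
\]
The rest of the argument is unchanged.
\end{proof}

\section{A Curve without the Lusin Property}\label{noapprox}

The case $m=2$ of the following theorem is \cite[Theorem 5.1]{CPS21}.

\begin{theorem}\label{example}
For each $m\geq2$ there is an absolutely continuous horizontal curve
$\Gamma=(f,g,h)\colon[0,1]\to\bbH$ such that
\begin{enumerate}
\item at almost every point, $f,g,h$ are $m$ times $L^p$ differentiable for all
$1\leq p<\infty$,
\item at almost every point, $f',g',h'$ are $m-1$ times approximately
differentiable,
\item $\Gamma$ does not have the $m$-Lusin property.
\end{enumerate}
\end{theorem}

\subsection{Construction}

Start with $[0,1]$. At stage $n\geq1$, remove an open \emph{gap} of length
$8^{-n}$ from the middle of each of the $2^{n-1}$ remaining intervals. This
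leaves a Cantor set $Z$ of measure $5/6$. Let $\psi=(\phi,\phi')$ with $\phi$ as
in Lemma \ref{interp}, so that $A_0^1(\psi)=1$. Set $\gamma=0$ on $Z$, and
\[
\gamma(t)=2^{-mn}\psi(8^n(t-a))\qquad
\text{on each gap }(a,a+8^{-n})\text{ of stage }n.
\]
The lengths of these loops are summable because $\sum_n2^{n}2^{-mn}<\infty$. So
$\gamma$ is absolutely continuous, with $\gamma'=0$ almost everywhere on $Z$. Put
$h(t)=A_0^t(\gamma)$ and $\Gamma=(\gamma,h)$. Then $h'=0$ almost everywhere on
$Z$. Across a gap of stage $n$, the function $h$ gains $4^{-mn}$ and has
variation at most $C4^{-mn}$.

\subsection{Differentiability}

The curve is smooth in each gap, so we need only consider points of $Z$. There
(2) holds with the zero polynomial at almost every point, by the Lebesgue density
theorem.

The points within $n^{-2}2^{-n}$ of a gap of stage $n$ form a set of measure at
most $4^{-n}+n^{-2}$. By the Borel--Cantelli lemma, almost every $x\in Z$ lies in
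only finitely many of these sets and is not an endpoint of a gap. Fix such an
$x$, and let $N$ be the least stage of a gap meeting $B(x,\rho)$. Then
$N\to\infty$ as $\rho\to0$, and $\rho\geq N^{-2}2^{-N}$ for small $\rho$. Hence,
for every $p\geq1$,
\begin{align*}
\int_{B(x,\rho)}|\gamma|^p&\leq C^p\sum_{n\geq N}2^n8^{-n}2^{-mnp}
=O(2^{-N(mp+2)})=o(\rho^{mp+1}),\\
\sup_{B(x,\rho)}|h-h(x)|&\leq C\sum_{n\geq N}2^n4^{-mn}
=O(2^{-N(2m-1)})=o(\rho^m).
\end{align*}
This proves (1).

\subsection{Failure of Approximation}

Suppose a $C^m$ horizontal curve $(\sigma,\tilde h)$ agrees with $\Gamma$ on a
set $S\subset Z$ of positive measure, and let $x\in S$ be a density point of $S$.
Since $\sigma=0$ on $S$, its derivatives up to order $m$ vanish at $x$.
Integrating $\tilde h'=\omega(\sigma,\sigma')$ gives
$\tilde h(y)-\tilde h(x)=o(|y-x|^{2m})$.

For all large $n$ there are $y,z\in S$ with both $x-y$ and $z-x$ in
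$[2^{-n},2^{1-n}]$. The interval containing $x$ which remains after stage $n$ has
length at most $2^{-n}$. It therefore lies in $[y,z]$, and it contains a gap of
stage $n+1$. Since $h$ gains height across every gap,
\[
4^{-m(n+1)}\leq h(z)-h(y)=\tilde h(z)-\tilde h(y)=o(4^{-mn}),
\]
a contradiction. So every $C^m$ horizontal curve differs from $\Gamma$ almost
everywhere on $Z$. This gives (3) and completes the proof of Theorem
\ref{example}. \qed

\end{document}
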